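# Homogeneous Lorentzian gradient Ricci solitons and solvsolitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the non-steady locally homogeneous Lorentzian gradient Ricci solitons in every dimension. The shrinking ones are rigid. The expanding ones need not be: the non-rigid ones of dimension $n$ correspond bijectively to the nontrivial Riemannian solvsolitons of dimension $n-2$. Geodesic completeness restores non-steady rigidity, in every signature. We also classify, in every dimension, the non-Ricci-flat steady solitons whose gradient is not spacelike: they are homogeneous plane waves. Finally, we complete the classification in dimension three.

## 1. Introduction

A *gradient Ricci soliton* is a connected pseudo-Riemannian manifold $(M,g)$ with a function $f$ such that
$$\operatorname{Ric}+\operatorname{Hess}f=\lambda g .$$
It is shrinking, steady or expanding according as $\lambda>0$, $\lambda=0$ or $\lambda<0$. A non-steady soliton is *rigid* if it is locally the product of an Einstein manifold with Einstein constant $\lambda$ and a pseudo-Euclidean space, with $f=\frac\lambda2\langle x,x\rangle+\text{const}$ on the second factor. Lorentzian signature means $(-,+,\dots,+)$.

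### Previous results

Petersen and Wylie [PW] proved that homogeneous Riemannian gradient solitons are rigid. See [KP, Theorem A.1] for the locally homogeneous version. In Lorentzian signature, plane waves give non-rigid steady examples [BBGG, BGG].

The strongest general results I know are those of Brozos-Vázquez, García-Río, Gavino-Fernández and Gilkey [BGGG], quoted here from the arXiv version. For locally homogeneous Lorentzian gradient solitons they obtain the following.

* Non-steady solitons are rigid in dimension at most four. In any dimension, an indecomposable non-Einstein one has a parallel null vector field.
* Steady solitons with timelike gradient are flat.
* Steady solitons with null gradient have a two-step or three-step nilpotent Ricci operator.

They also state that the Ricci eigenvalues of a non-steady soliton always lie in $\{0,\lambda\}$, and they give a classification in dimension three. Both of these statements are corrected below.

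### New results

A *solvsoliton* with constant $\lambda<0$ is a simply connected solvable Lie group $S$ with a left-invariant Riemannian metric $h$ such that $\operatorname{Ric}_h=\lambda(I-A)$ for a derivation $A$ of its Lie algebra [L]. Call it *trivial* if it is isometric to the product of an Einstein manifold and a Euclidean space. Define
$$M(S)=\{(u,v):u>0\}\times S,\qquad g=2\,du\,dv+h(u^{A}\cdot,u^{A}\cdot),\qquad f=\lambda uv .$$

**Theorem A.** *Let $(M^n,g,f)$ be a locally homogeneous Lorentzian gradient Ricci soliton.*

1. *If $\lambda>0$, it is rigid.*
2. *If $\lambda<0$ and it is not rigid, then, after adding a constant to $f$, it is locally isomorphic to $M(S)$ for a nontrivial solvsoliton $S$ of dimension $n-2$. The solvsoliton is unique up to isometry.*

*Conversely, for every nontrivial solvsoliton $S$, the space $M(S)$ is a homogeneous, non-rigid, expanding gradient Ricci soliton.*

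Solvsolitons of dimension at most two are trivial, which explains the rigidity for $n\le4$. In every dimension $n\ge5$ there are continuous families of non-rigid solitons. For $n=5$ they come, up to scale, from the Heisenberg group and from the metrics $dx^2+e^{2x}dy^2+e^{2sx}dz^2$ with $-1\le s<1$, $s\ne0$ (see [L]).

The Heisenberg group gives
$$g=2\,du\,dv+u^{4/3}(dx^2+dy^2)+u^{8/3}(dz-x\,dy)^2,\qquad f=-\tfrac32uv .$$
Here $\lambda=-\frac32$ and the Ricci eigenvalues are $0,0,-\frac12,-\frac12,\frac12$. This contradicts [BGGG, Theorem 4(3)]. The proof there assigns a radial curvature term to the plane $\operatorname{span}\{U,\nabla f\}$ when computing the Ricci trace, where $U$ is the parallel null field. That plane in fact contributes zero, as one sees in a null basis containing $U$.

The spaces $M(S)$ are geodesically incomplete, and this is unavoidable.

**Theorem B.** *In any signature, a geodesically complete, locally homogeneous, non-steady gradient Ricci soliton is rigid.*

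For a locally homogeneous steady soliton, $|\nabla f|^2$ is constant.

**Theorem C.** *The locally homogeneous Lorentzian steady gradient Ricci solitons with $\operatorname{Ric}\ne0$ and $|\nabla f|^2\le0$ are, locally, exactly the plane waves*
$$g=2\,du\,dv+\langle\Theta(u)x,x\rangle\,du^2+|dx|^2,\qquad f=f(u),\qquad f''=\operatorname{tr}\Theta,$$
*where*
$$\Theta(u)=e^{uB}\Theta_0e^{-uB}\qquad\text{or}\qquad\Theta(u)=u^{-2}\,u^{B}\Theta_0u^{-B},$$
*with $B$ skew-symmetric, $\Theta_0$ symmetric and $\operatorname{tr}\Theta_0\ne0$.*

In particular, the three-step nilpotent alternative of [BGGG] never occurs. Unlike the plane wave theorem of Globke and Leistner [GL], Theorem C assumes neither a parallel vector field nor the pp-wave curvature condition.

**Theorem D.** *The non-flat, three-dimensional, locally homogeneous Lorentzian steady gradient Ricci solitons with $|\nabla f|=a>0$ are, locally and up to a constant in $f$, exactly the following:*

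1. $g=dx^2+2\,du\,dv\pm e^{ax}du^2$ *and* $f=ax-ku$, *with* $k\in\mathbb R$;
2. $g=dr^2+e^{ar}\big(2\cos(ar)\,dp\,dq+\sin(ar)(dp^2-dq^2)\big)$ *and* $f=ar$.

*The second metric is geodesically complete on $\mathbb R^3$ and has scalar curvature $-a^2$.*

The first family is essentially known [GGN, BGGG]. The second soliton is missing from the classification in [BGGG]. I do not claim that its underlying left-invariant metric is new.

Apart from the classification of Einstein metrics, the one case not settled here is the steady case with spacelike gradient in dimension $n\ge4$.

### Results used

Besides standard facts, we use two published theorems.

* **(F1)** A Ricci-flat locally homogeneous Riemannian manifold is flat [AK, Sp].
* **(F2)** A homogeneous expanding Riemannian Ricci soliton is isometric to a solvsoliton. This follows from Böhm and Lafuente's proof of the Alekseevskii conjecture [BL2, Corollary B]; see also [J].

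## 2. Parallel fields and the proof of Theorem B

Local homogeneity means that germs of Killing fields span every tangent space. Such a metric is analytic, and germs of Killing fields and of parallel fields extend over simply connected sets [No]. We identify tensors by means of the metric.

Any Ricci soliton $\operatorname{Ric}+\frac12\mathcal L_Xg=\lambda g$ satisfies
$$(\Delta-X)\operatorname{scal}=2\lambda\operatorname{scal}-2\operatorname{tr}\operatorname{Ric}^2 .$$
So constant scalar curvature gives
$$\operatorname{tr}\operatorname{Ric}^2=\lambda\operatorname{scal}.\tag{1}$$
In the gradient case we also have the standard identities [PW; BGGG, Lemma 2]
$$\operatorname{Ric}(\nabla f)=0,\qquad|\nabla f|^2-2\lambda f=\text{const},\qquad\operatorname{Hess}(Xf)=0\ \text{ for $X$ Killing}.\tag{2}$$

Let $M$ be a simply connected, locally homogeneous gradient soliton of any signature. Let $P$ be its space of parallel vector fields, and let $P_0=P\cap P^\perp$. A complement of $P_0$ in $P$ is nondegenerate, so locally
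$$M=M_0\times\mathbb R^k_\nu,\tag{3}$$
where the space of parallel fields of $M_0$ is $P_0$. The factor $M_0$ is locally homogeneous, because the tangential part of a Killing field along a slice is Killing.

Assume now that $\lambda\neq0$, and normalize $f$ so that $|\nabla f|^2=2\lambda f$. For $U\in P$ put $u_U=Uf/\lambda$. Since $\operatorname{Ric}U=0$, we have $\nabla u_U=U$.

**Lemma 1.** *Let $X$ be a Killing field.*

* (a) *$Xf=u_U$, where $U=\nabla(Xf)\in P$.*
* (b) *If $U\in P_0$, then $[X,U]\in P_0$ and $X(u_U)=u_{[X,U]}$.*
* (c) *In (3), $f=f_0+\frac\lambda2\langle x,x\rangle$, where $f_0$ is a soliton potential on $M_0$. If $P_0=0$, the soliton is rigid.*

*Proof.* (a) By the Killing equation and (2),
$$\lambda u_U=\nabla f\,\langle X,\nabla f\rangle=\operatorname{Hess}f(\nabla f,X)=\lambda Xf .$$

(b) The bracket with $X$ preserves $P$ and is skew on it, so it preserves $P_0$. Moreover $XUf=[X,U]f+\langle U,\nabla(Xf)\rangle$, and the last term vanishes because $\nabla(Xf)\in P$.

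(c) Using the functions $u_U$ as linear coordinates on the flat factor gives the splitting of $f$. If $P_0=0$, then (a), applied to $M_0$, shows that every Killing field annihilates $f_0$. Hence $f_0$ is constant. ∎

*Proof of Theorem B.* Pass to the universal cover. We have $u_U(\exp_pw)=u_U(p)+\langle U,w\rangle$. By completeness there is therefore a point $q$ at which $u_U=0$ for all $U\in P_0$. By Lemma 1(b), $\langle X,U\rangle=X(u_U)=0$ at $q$ for all Killing fields $X$ and all $U\in P_0$. Local homogeneity forces $P_0=0$, and Lemma 1(c) applies. ∎

## 3. Locally homogeneous Riemannian solitons

The proof of Theorem A produces a Riemannian soliton that need not be gradient and is only locally homogeneous. A locally homogeneous metric need not have any complete model, so we need the following proposition.

For globally homogeneous spaces, part (b) follows from [Na] and [PW]. For the passage from local to global in (a), see also [BL1]. Our argument for it is modelled on [Sp].

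**Proposition 2.** *Let $(Q,h)$ be a locally homogeneous Riemannian manifold, let $\lambda\ne0$, and put $A=I-\operatorname{Ric}/\lambda$. Suppose that $\frac12\mathcal L_Vh=h(A\cdot,\cdot)$ for some vector field $V$.*

* (a) *If $\lambda<0$, then $Q$ is locally isometric to a solvsoliton with constant $\lambda$.*
* (b) *If $\lambda>0$, then $Q$ is locally $E\times\mathbb R^j$, where $E$ is Einstein with constant $\lambda$.*

*Proof.* Fix $o\in Q$. Let $\mathfrak g$ be the algebra of germs of Killing fields at $o$, and let $\mathfrak k$ be its isotropy subalgebra. After subtracting a Killing field, $V(o)=0$.

For $Y\in\mathfrak g$ we have $\mathcal L_{[V,Y]}h=-\mathcal L_Y\mathcal L_Vh=0$. So the flow $\varphi_t$ of $V$ acts on $\mathfrak g$ by automorphisms $e^{tD}$ that preserve $\mathfrak k$. The endomorphism $\bar D$ induced on $\mathfrak g/\mathfrak k=T_oQ$ is $\nabla V$, and its symmetric part is $A$.

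Write $\mathfrak g=\bigoplus_c\mathfrak g_c$, where $\mathfrak g_c$ collects the generalized eigenspaces of $D$ whose eigenvalues have real part $c$. Then $[\mathfrak g_c,\mathfrak g_{c'}]\subset\mathfrak g_{c+c'}$.

Let $G$ be the simply connected group of $\mathfrak g$, let $K$ be the connected subgroup with algebra $\mathfrak k$, and let $\bar K$ be its closure. We repeatedly use the following fact: a one-parameter group of automorphisms of a compact connected Lie group is inner, so its generator has imaginary eigenvalues.

*Step 1: the closure of the isotropy group.* The germs of isometries fixing $o$ form a compact group with Lie algebra $\mathfrak k$. Hence $\mathfrak k\subset\mathfrak g_0$, and $\operatorname{Ad}K$ is compact. Thus $\operatorname{Ad}\bar K=\operatorname{Ad}K$, and
$$\bar{\mathfrak k}=\mathfrak k\oplus\mathfrak z,\qquad\mathfrak z=\bar{\mathfrak k}\cap\operatorname{center}(\mathfrak g).$$
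Since $\bar{\mathfrak k}$ is a compact Lie algebra, $\bar K=C\times\mathbb R^l$, where $C$ is its unique maximal compact subgroup. By density $K$ projects onto $\mathbb R^l$, so $\bar{\mathfrak k}=\mathfrak k+\mathfrak c$. The automorphisms preserve $C$, so $D\mathfrak c\subset[\mathfrak c,\mathfrak c]\subset\mathfrak k$. Therefore
$$D\mathfrak z\subset\mathfrak z\cap\mathfrak k=0,\qquad\bar{\mathfrak k}\subset\mathfrak g_0 .$$
Each $Z\in\mathfrak z$ is central, and hence is a Killing field of constant length.

*Step 2: proof of (a).* For $Z\in\mathfrak z$, Bochner's formula and $\bar DZ=0$ give
$$0\le|\nabla Z|^2=\operatorname{Ric}(Z,Z)=\lambda|Z|^2\quad\text{at }o .$$
So $\mathfrak z=0$ and $K$ is closed. Then $Q$ is locally isometric to the simply connected homogeneous space $G/K$. The automorphisms extend $V$ to $G/K$, and the soliton equation persists by analyticity.

Now apply (F2). If the metric is not flat, (1) and (F1) show that its soliton constant is $\lambda$. If it is flat, take $S$ abelian and $A=I$.

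From now on $\lambda>0$.

*Step 3: a growth estimate.* Give $\bar Q=G/\bar K$ the invariant metric $\bar h$ for which the local projection $Q\to\bar Q$ is a Riemannian submersion. This metric is complete. The automorphisms induce a global flow on $\bar Q$, still written $\varphi_t$, which fixes $o$. Let $\bar V$ be its generator.

The fibres of the submersion are the orbits of $\mathfrak z$, and they are totally geodesic. O'Neill's formula gives $\operatorname{Ric}_{\bar h}\ge\operatorname{Ric}_h$ on horizontal vectors. Hence
$$\tfrac12\mathcal L_{\bar V}\bar h\ge\bar h-\lambda^{-1}\operatorname{Ric}_{\bar h}.$$
This holds on all of $\bar Q$, because both sides are $G$-invariant.

Let $\gamma:[0,d]\to\bar Q$ be a minimizing unit-speed geodesic from $o$. Since the curvature is bounded, the second variation formula bounds $\int\operatorname{Ric}(\gamma',\gamma')$ above, independently of $\gamma$. Integrating the last inequality gives $\langle\bar V,\gamma'(d)\rangle\ge d-C_1$ for a constant $C_1\geq 0$.

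By the first variation formula, the locally Lipschitz function $\rho(t)=d(o,\varphi_tx)$ satisfies $\rho'\ge\rho-C_1$ almost everywhere. Thus
$$d(o,\varphi_tx)-C_1\ge e^t\big(d(o,x)-C_1\big)\qquad(t\ge0).\tag{4}$$

*Step 4: a spectral gap.* Let $L\subset G$ be generated by the sets $\exp\mathfrak g_c$ with $c<1$. If $x=\exp X_1\cdots\exp X_s\cdot o$, with each $X_i$ in such a $\mathfrak g_c$, then
$$d(o,\varphi_tx)\le\text{const}\sum_i|e^{tD}X_i| .$$
The right side grows more slowly than $e^t$, so (4) gives $d(o,x)\le C_1$. Hence $L\cdot o$ is bounded.

The closure of the image of $L$ in $\operatorname{Isom}(\bar Q)$ is therefore a compact connected group. It is normalized by $\varphi_t$, so the induced derivation of its Lie algebra has imaginary eigenvalues. The kernel of the action of $\mathfrak g$ on $\bar Q$ lies in $\bar{\mathfrak k}\subset\mathfrak g_0$. It follows that $\mathfrak g_c=0$ unless $c=0$ or $c\ge1$.

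*Step 5: the splitting.* Let $c_i$ be the real parts of the eigenvalues of $\bar D$. Equation (1) says that $\operatorname{tr}A^2=\operatorname{tr}A$. Unitary triangularization of $\bar D$ gives
$$\sum c_i^2\le\operatorname{tr}A^2=\operatorname{tr}A=\sum c_i,$$
with equality only if $\bar D$ is normal. But $c_i^2\ge c_i$ by Step 4. So every $c_i$ is $0$ or $1$, and $A$ is the orthogonal projection onto $\mathfrak g_1\cdot o$.

Consequently $\mathfrak g=\mathfrak g_0\oplus\mathfrak g_1$, where $\mathfrak g_1$ is an abelian ideal, and $G=\exp(\mathfrak g_1)L$. The fields in $\mathfrak g_1$ span $\ker\operatorname{Ric}$ near $o$.

For $X\in\mathfrak g_1$, the function $b\mapsto|(\operatorname{Ad}_{b^{-1}}X)(o)|^2$ on $G$ descends to $\bar Q$ and is invariant under $\exp\mathfrak g_1$. As $L\cdot o$ is bounded, it attains a maximum at some $b$. Then $X'=\operatorname{Ad}_{b^{-1}}X$ lies in $\mathfrak g_1$, and $|X'|^2$ has a local maximum at $o$. Bochner's formula reads $\Delta|X'|^2=2|\nabla X'|^2$, so $X'$ is parallel by the strong maximum principle.

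The parallel fields form an ideal of $\mathfrak g$, so $X$ is parallel too. Thus $\ker\operatorname{Ric}$ splits off as a flat factor, and $\operatorname{Ric}=\lambda I$ on its complement. ∎

## 4. Proof of Theorem A

### The construction

Let $h_u$, $u>0$, be a family of Riemannian metrics on $Q$. Put $g=2\,du\,dv+h_u$, and define $A_u$ by $u\,\partial_uh_u=2h_u(A_u\cdot,\cdot)$. The field $\partial_v$ is parallel and $\nabla_{\partial_u}\partial_u=0$. For vector fields $Y,Z$ on $Q$,
$$\nabla_{\partial_u}Y=u^{-1}A_uY,\qquad\nabla_YZ=\nabla^{h_u}_YZ-u^{-1}h_u(A_uY,Z)\,\partial_v .$$
Hence $\operatorname{Ric}(\partial_v,\cdot)=0$, and
$$\begin{aligned}
\operatorname{Ric}(Y,Z)&=\operatorname{Ric}_{h_u}(Y,Z),\\
\operatorname{Ric}(\partial_u,Y)&=u^{-1}(\operatorname{div}A_u-d\operatorname{tr}A_u)(Y),\\
\operatorname{Ric}(\partial_u,\partial_u)&=u^{-2}(\operatorname{tr}A_u-\operatorname{tr}A_u^2-u\,\partial_u\operatorname{tr}A_u),\\
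\operatorname{Hess}(uv)&=2\,du\,dv+h_u(A_u\cdot,\cdot).
\end{aligned}\tag{5}$$
For $f=\lambda uv$, the part of the soliton equation tangent to $Q$ is the rescaled Ricci flow
$$\tfrac12u\,\partial_uh_u=h_u-\lambda^{-1}\operatorname{Ric}_{h_u}.\tag{6}$$

Let $S$ be a solvsoliton, and let $\varphi_t$ be its automorphism with differential $e^{tA}$. The family $h_u=\varphi_{\log u}^*h=h(u^A\cdot,u^A\cdot)$ has $A_u=A$ and solves (6). The second line of (5) vanishes by the contracted Bianchi identity, and the third vanishes by (1). So $M(S)$ is a gradient soliton. It is homogeneous, since the isometries
$$(u,v,s)\mapsto\big(e^tu,\ e^{-t}v+c,\ s_0\,\varphi_{-t}(s)\big)$$
act transitively.

The substitution $x=uy$, $v'=v-\frac12u|y|^2$ gives
$$2\,du\,dv+u^2|dy|^2=2\,du\,dv'+|dx|^2,\qquad uv=uv'+\tfrac12|x|^2.\tag{7}$$
So $M(S\times\mathbb R^k)=M(S)\times\mathbb R^k$ as solitons, and $M(S)$ is rigid when $S$ is trivial.

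Conversely, suppose that $M(S)$ has parallel Ricci tensor. By the formulas above, so does $S$, which is then a product of Einstein manifolds. Each factor is a soliton with constant $\lambda$, so by (1) its Einstein constant is $0$ or $\lambda$. By (F1), $S$ is trivial. Thus for nontrivial $S$ we have $\nabla\operatorname{Ric}\ne0$, and $M(S)$ is nowhere rigid.

### Every non-rigid soliton arises in this way

We work near a point $p$. By Lemma 1(c) we may assume $P_0\ne0$. Then $M_0$ in (3) is Lorentzian, the flat factor is Euclidean, and $P_0=\mathbb RU$ is a null line. By (7) it suffices to treat $M=M_0$.

Put $u=u_U$. By Lemma 1, every Killing field $X$ satisfies
$$Xu=au,\qquad Xf=\lambda cu$$
for constants $a,c$ depending on $X$. Since $du\ne0$ and Killing fields span each tangent space, $u$ vanishes nowhere. Scale $U$ so that $u(p)=1$, and define
$$v=\frac f{\lambda u}.$$
Then $Uv=1$, and
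$$2\lambda^2uv=|\nabla f|^2=\lambda^2\big(u^2|\nabla v|^2+2uv\big).$$
So $\nabla v$ is null. Also $[U,\nabla v]=\nabla(Uv)=0$.

Transport coordinates from $Q=\{u=1,\ v=v(p)\}$ along these two commuting fields. Then $\partial_v=\nabla u$ and $\partial_u=\nabla v$, and $\partial_v$ is Killing. Therefore
$$g=2\,du\,dv+h_u,\qquad f=\lambda uv,$$
and $h_u$ solves (6).

A Killing field $X$ satisfies $Xv=c-av$. Taking gradients gives $[X,\partial_v]=a\partial_v$ and $[X,\partial_u]=-a\partial_u$. Hence
$$X=a(u\partial_u-v\partial_v)+c\,\partial_v+Y,$$
where $Y$ is a vector field on $Q$ independent of $u$ and $v$. The Killing equation becomes
$$a\,u\,\partial_uh_u+\mathcal L_Yh_u=0 .$$

The fields with $a=0$ give a transitive Lie algebra $\mathfrak h$ on $Q$ that preserves every $h_u$. There is also a Killing field with $a=1$, and for it $V=-Y$ satisfies $\mathcal L_Vh_u=u\,\partial_uh_u$. By (6), the metric $h=h_1$ satisfies the hypotheses of Proposition 2.

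In both cases of that proposition, the family $h(u^A\cdot,u^A\cdot)$ solves (6). It is $\mathfrak h$-invariant, being built from $h$ and its Ricci tensor. On $\mathfrak h$-invariant metrics, (6) is a smooth finite-dimensional ODE. By uniqueness,
$$h_u=h(u^A\cdot,u^A\cdot).$$

If $\lambda>0$, then $h_u=h_E+u^2|dy|^2$, and the soliton is rigid near $p$ by (7). If $\lambda<0$, it is isomorphic near $p$ to an open subset of some $M(S)$. The condition $\nabla\operatorname{Ric}=0$ separates the rigid and non-rigid alternatives, so the same alternative holds at every point.

### Uniqueness

If $M(S)$ is not rigid, then $P_0\ne0$ by Lemma 1(c). A null vector orthogonal to the null line $P_0$ lies in it. So $\mathbb R\partial_v$ is the only line of parallel null fields, even locally.

The quotient of a leaf of $\partial_v^\perp$ by $\partial_v$ is $(S,h_u)\cong(S,h)$. Thus $g$ determines $S$ up to local isometry. Since $S$ is simply connected and homogeneous, it is determined up to isometry. ∎

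## 5. Proof of Theorem C

The stated plane waves are homogeneous [BO]. They satisfy $\operatorname{Ric}=-\operatorname{tr}\Theta\,du^2$ and $\operatorname{Hess}f=f''du^2$, so they are steady solitons. We prove the converse.

### 5.1. Reductions

Put $H=\operatorname{Hess}f=-\operatorname{Ric}\neq0$. By (1) and (2), $\operatorname{tr}H^2=0$ and $H(\nabla f)=0$. If $\nabla f$ were timelike, its orthogonal complement would be positive definite, forcing $H=0$. So no potential has timelike gradient, as observed in [BGGG].

For parallel $U$, the function $Uf$ is constant. So in (3), $f$ is the sum of a potential $f_0$ on $M_0$ and a linear function. By (1), $M_0$ is not Riemannian, so the flat factor is Euclidean. As $\nabla f_0$ is not timelike and $|\nabla f|^2\le 0$, the linear function vanishes.

A Euclidean factor only adds a zero block to $\Theta$. We may therefore assume that $|\nabla f|^2=0$, and that $P$ is zero or a null line. We work near a point $p$ with $\nabla f\ne0$.

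**Case I: $P=0$.** Put $u=f$ and $\ell=\nabla u$. The operator $H$ preserves the flag $\mathbb R\ell\subset\ell^\perp\subset TM$, and it vanishes on the first and last quotients. The middle quotient is positive definite, so $\operatorname{tr}H^2=0$ forces $H$ to vanish there too. Hence
$$\operatorname{Hess}u=\ell\otimes\alpha+\alpha\otimes\ell,\qquad\langle\alpha,\ell\rangle=0,\tag{8}$$
for a unique $\alpha$. By (2), $Xu$ is constant for every Killing field $X$. So Killing fields preserve $\ell$ and $\alpha$.

If $|\alpha|^2=0$, then $\alpha=k\ell$ with $k$ constant, and $e^{-2ku}\ell$ is parallel. This contradicts $P=0$. So $|\alpha|^2$ is a positive constant.

**Case II: $P=\mathbb RU$.** Write $\ell=U=\nabla u$, so that (8) holds with $\alpha=0$. Each $f+tu$ is a potential, with $|\nabla(f+tu)|^2=2t\,Uf$. Hence $Uf=0$. Orthogonal null vectors are proportional, so $f=f(u)$ and $\operatorname{Ric}=-f''du^2$.

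The closed, nowhere vanishing form $|f''|^{1/2}du$ is preserved by every Killing field $X$. Hence $|f''|^{1/2}Xu$ is constant.

In both cases, a Killing field tangent to a level set of $u$ at one point annihilates $u$. So
$$\mathfrak m=\{X\text{ Killing}:Xu=0\}$$
is transitive on each level set. Also, $\operatorname{Ric}$ vanishes on $\ell^\perp\times\ell^\perp$, and $\operatorname{div}\operatorname{Hess}u=0$. In Case I the latter is the contracted Bianchi identity.

### 5.2. The transverse geometry

Choose coordinates $(u,v,x)$ with $\ell=\partial_v$ and $u(p)=0$. Then
$$g=2\,du\,dv+2\,du\,W+\Phi\,du^2+h,$$
where $W=W_i\,dx^i$ and $h=h_{ij}\,dx^idx^j$. Put $\omega=2\alpha(\partial_i)\,dx^i$. Since $\mathcal L_\ell g=2\operatorname{Hess}u$,
$$\partial_vh=0,\qquad\partial_vW=\omega,\qquad\partial_vPhi=4\alpha(\partial_u),$$
where $\partial_vPhi$ denotes $\partial\Phi/\partial v$. The level sets of $u$ are totally geodesic, and their connection projects to the Levi-Civita connection of $h$.

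Let $\underline\ell$ be a null field with $\langle\ell,\underline\ell\rangle=1$. The divergence of (8) gives $\nabla_\ell\alpha=-(\operatorname{div}_g\alpha+|\alpha|^2)\ell$. Also $\langle\nabla_{\underline\ell}\alpha,\ell\rangle=-|\alpha|^2$. It follows that
$$\mathcal L_\ell(\alpha^\flat)=-(\operatorname{div}_g\alpha)\,du,\qquad2\operatorname{div}_g\alpha=\tfrac12\operatorname{div}_h\omega-\tfrac12|\omega|^2 .$$
Consequently
$$W=v\omega+W^0,\qquad\Phi=Fv^2+\Phi^1v+\Phi^0,\qquad F=\tfrac12\big(|\omega|^2-\operatorname{div}_h\omega\big),\tag{9}$$
with all coefficients independent of $v$.

For $Y,Z\perp\ell$, differentiating (8) gives
$$\langle R(Y,\underline\ell)\ell,Z\rangle=(\nabla_Y\alpha)(Z)-\alpha(Y)\alpha(Z).$$
Now $\operatorname{Ric}(Y,Z)$ equals $\operatorname{Ric}_h(Y,Z)$ plus twice the symmetric part of this expression. Thus
$$\operatorname{Ric}_h=\tfrac12\omega\otimes\omega-\operatorname{Sym}\nabla^h\omega.\tag{10}$$
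Equations (9) and (10) are the vacuum near-horizon equations of general relativity [KL].

Until the end of §5.4, the operators $d$, $\nabla$, $\operatorname{div}$, $\Delta$ and $\mathcal L_\xi$ act in the variables $x$, and a prime denotes $\partial_u$. A field $X\in\mathfrak m$ commutes with $\ell$, so
$$X=c(u,x)\,\partial_v+\xi,\qquad\xi=\xi^i(u,x)\,\partial_i .$$
Expanding $\mathcal L_Xg=0$ in powers of $v$ yields
$$\mathcal L_\xi h=0,\qquad\mathcal L_\xi\omega=0,\tag{11}$$
$$dc+c\,\omega+\mathcal L_\xi W^0+h(\xi',\cdot)=0,\tag{12}$$
$$2Fc+2\omega(\xi')+\xi\Phi^1=0.\tag{13}$$
In particular, for each fixed $u$ the pair $(h,\omega)$ is locally homogeneous.

### 5.3. Case I is impossible

Here $\omega\neq0$. Work on $\Sigma=\{u=0\}$. Let $Q$ be its local quotient by $\ell$, and let $o$ be the image of $p$. We show that
$$\operatorname{div}\omega=0\qquad\text{and}\qquad F=|\omega|^2\quad\text{at }o,\tag{14}$$
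which contradicts (9).

Let $J$ be the space of functions $c|_{u=0}$ coming from those $X\in\mathfrak m$ with $\xi|_{u=0}=0$. Taking brackets shows that $J$ is invariant under the action of $\mathfrak m$ on $Q$.

**Suppose $J\ne0$.** For $c\in J$, let $K$ be the vector field dual to $dc+c\,\omega$. (Fields of this form are central in [DL].) By (12), $K=-\xi'$. Differentiating (11) in $u$ shows that $K$ preserves $h$ and $\omega$. By (13),
$$\omega(K)=Fc.\tag{15}$$
The identity $\mathcal L_KK^\flat=0$ becomes $d(Kc)+(Kc)\,\omega=0$.

If $Kc\ne0$ somewhere, then $\omega$ is closed there. It has constant length and constant divergence, so Bochner's formula and (10) give $0=|\nabla\omega|^2+\frac12|\omega|^4$. This is impossible.

So $Kc=0$, and (15) gives
$$|dc|^2=(|\omega|^2-F)\,c^2\qquad\text{for all }c\in J.$$
By Gronwall's inequality, a nonzero $c\in J$ vanishes nowhere. Hence $\dim J=1$, and $\eta=d\log|c|$ is an $\mathfrak m$-invariant closed form.

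We have $K=c(\eta+\omega)$, and $Kc=0$ says that $\langle\omega,\eta\rangle=-|\eta|^2$. The Killing equation $(\nabla K)(\eta,\eta)=0$ and the constancy of $|\eta|$ give $(\nabla\omega)(\eta,\eta)=0$. By Bochner's formula and (10),
$$0=|\nabla\eta|^2+\operatorname{Ric}_h(\eta,\eta)=|\nabla\eta|^2+\tfrac12|\eta|^4 .$$
So $c$ is constant and $\omega=K/c$ is Killing. Together with (15), this gives (14).

**Suppose $J=0$.** Then $\mathfrak m|_\Sigma$ is isomorphic to a transitive algebra of Killing fields of $(Q,h)$. Since $h$ is Riemannian, the isotropy subalgebra at $o$ has an invariant complement $\mathfrak p$.

Choose $X\in\mathfrak m$ with $X(p)=\ell(p)$, so that $\xi(o)=0$. The flow of $X-\ell$ on $\Sigma$ fixes $p$. It also preserves $\mathfrak p$, because $\ell$ commutes with $\mathfrak m$. It therefore preserves the local hypersurface $\exp(\mathfrak p)\cdot p$ of $\Sigma$, which is transverse to $\ell$. Add a function of $x$ to $v$ so that this hypersurface is $\{v=0\}$. Then $c\equiv1$ on $\Sigma$.

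Equation (12) now reads $h(\xi',\cdot)=-\omega-\mathcal L_\xi W^0$. Since $\xi$ preserves $h$ and $\omega$ and vanishes at $o$,
$$\omega(\xi')=-|\omega|^2,\qquad\operatorname{div}\xi'=-\operatorname{div}\omega\qquad\text{at }o.$$
The first identity and (13) give $F=|\omega|^2$ at $o$. Differentiating $\mathcal L_\xi h=0$ in $u$ and taking the trace gives $2\operatorname{div}\xi'+\xi(\operatorname{tr}_hh')=0$. So $\operatorname{div}\omega=0$ at $o$, and (14) holds again.

### 5.4. Case II gives plane waves

Now $\omega=0$, and $W$ and $\Phi$ are independent of $v$. By (10) and (F1), $h$ is flat for each $u$. Choose the coordinates so that $h=|dx|^2$ on an open subset of $\mathbb R^m$.

We twice use the following fact. A tensor field $T$ with harmonic components and constant norm is constant, because $\Delta|T|^2=2|\nabla T|^2$.

**Removing $W$.** Define $N(u,x)\in\mathfrak{so}(m)$ by $dW(y,z)=2\langle Ny,z\rangle$. The equations $\operatorname{Ric}(\partial_u,\partial_i)=0$ say that $dW$ is coclosed. So $N$ has harmonic entries.

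For $X\in\mathfrak m$ we have $\xi=B(u)x+\beta(u)$ with $B$ skew. The exterior derivative of (12) is
$$\mathcal L_\xi N=-B'.$$
Hence $T=\nabla N$ is $\mathfrak m$-invariant. Its norm is independent of $x$, so $T$ is independent of $x$. We may write $N=N_0+T(x)$, where $N_0$ and the linear map $T:\mathbb R^m\to\mathfrak{so}(m)$ depend only on $u$.

Write $(B\cdot T)(y)=[B,T(y)]-T(By)$ for the natural action. Then $0=\mathcal L_\xi T=-B\cdot T$, and so
$$\mathcal L_\xi(T'+N\cdot T)=-B\cdot T'-B'\cdot T=-(B\cdot T)'=0 .$$
Thus the norm of $T'+N\cdot T$ is independent of $x$. This tensor is affine in $x$, so its linear part $T(x)\cdot T$ vanishes:
$$[T(x),T(y)]=T\big(T(x)y\big).\tag{16}$$
Since $dW$ is closed, we also have
$$\langle T(x)y,z\rangle+\langle T(y)z,x\rangle+\langle T(z)x,y\rangle=0.\tag{17}$$

By (16), each $T(x)$ preserves $\ker T$, and hence its orthogonal complement $Z$. For $x\in Z$, (16) gives $T(x)x\in Z\cap\ker T=0$. So $\langle T(x)y,z\rangle$ is alternating on $Z$, and (17) shows that it vanishes there. For $y,z\in\ker T$ it vanishes directly by (17). Therefore $T=0$.

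So $W=\langle N_0(u)x,dx\rangle$ up to an exact form. A rotation $x=O(u)\tilde x$ with $O'=-N_0O$, followed by a shift of $v$, makes $W=0$.

**The profile $\Phi$.** With $W=0$ we have $\operatorname{Ric}=-\frac12\Delta\Phi\,du^2$. So $\Delta\Phi=2f''(u)$, and $\nabla^2\Phi$ has harmonic entries.

Equation (12) now gives $B'=0$ and shows that $c$ is affine in $x$. The $du^2$ component of the Killing equation is $\xi\Phi+2c'=0$. Hence $\mathcal L_\xi\nabla^2\Phi=0$, and $\nabla^2\Phi$ is independent of $x$. A $u$-dependent translation of $x$ and a shift of $v$ remove the affine part of $\Phi$. This leaves $\Phi=\langle\Theta(u)x,x\rangle$.

### 5.5. Conclusion

The form of $\Theta$ follows as in [BO]. Take a Killing field $X$ with $Xu\ne0$. Since $[X,U]\in\mathbb RU$, we have $Xu=au+b$ with $a,b$ constant. The field $X$ acts on the parallel frame $\partial_i$ of $U^\perp/U$ by a constant skew matrix. So $\mathcal L_XR=0$ takes the form
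$$(au+b)\Theta'+2a\Theta=[B,\Theta]$$
with $B$ constant and skew. After rescaling $X$ and making an affine change of $u$, the function $au+b$ is either $1$ or $u$. Integration gives the two stated families.

By local homogeneity, $g$ has this form near every point. In any such chart $\operatorname{Hess}f=\operatorname{tr}\Theta\,du^2\neq0$, so (2) gives $du(\nabla f)=0$. As $\nabla f$ is null, $f=f(u)$. ∎

## 6. Proof of Theorem D

Put $r=f/a$, normalized to vanish at a given point. Locally $g=dr^2+h_r$, where the $h_r$ are Lorentzian surface metrics. The shape operator $\mathcal S=\frac12h_r^{-1}\partial_rh_r$ is the restriction of $-\operatorname{Ric}/a$. It is nonzero, its trace $\sigma$ is constant, and $\operatorname{tr}\mathcal S^2=0$.

Let $\kappa$ be the Gauss curvature of $h_r$. The tangential and mixed soliton equations are
$$\partial_r\mathcal S=\kappa I+(a-\sigma)\mathcal S,\qquad\operatorname{div}\mathcal S=0.$$
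Tracing the first against $I$ and against $\mathcal S$ gives $2\kappa+(a-\sigma)\sigma=0$ and $\kappa\sigma=0$. So $\kappa=0$ and $\sigma\in\{0,a\}$.

Write $h_0=2\,dp\,dq$. The conditions $\operatorname{div}\mathcal S=0$ and $\operatorname{tr}\mathcal S^2=0$ give
$$h_0(\mathcal S\cdot,\cdot)=\tfrac\sigma2h_0+s_1(p)\,dp^2+s_2(q)\,dq^2,\qquad s_1s_2=-\sigma^2/4 .$$

**Case $\sigma=0$.** We may assume $s_2=0\ne s_1$. Integrating $\partial_r\mathcal S=a\mathcal S$ and shifting $q$ gives
$$g=dr^2+2\,dp\,dq+b(p)e^{ar}dp^2,\qquad b\ne0 .$$
The parallel field $\partial_q$ spans the image of $\operatorname{Ric}$, so Killing fields preserve it up to scale. The Killing equation then shows that they have the form
$$(a_1p+a_0)\partial_p+\xi(p)\partial_r+\big(c_0-\xi'(p)r-a_1q\big)\partial_q,$$
where $a_0,a_1,c_0$ are constants and
$$\xi''=0,\qquad a\xi=-(a_1p+a_0)\,b'/b-2a_1 .$$
Local homogeneity holds exactly when every pair $(a_0,a_1)$ occurs. This means that both $b'/b$ and $pb'/b$ are affine, that is, $b=\pm e^{kp+k_0}$. Setting $u=p$ and $x=r+(kp+k_0)/a$, and shifting $q$, gives family 1.

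**Case $\sigma=a$.** Now $s_1$ and $s_2$ are constant, and $\partial_r\mathcal S=0$. After a boost, and possibly an exchange of $p$ and $q$, we have $s_1=-s_2=a/2$. Then $h_r=h_0(e^{2r\mathcal S}\cdot,\cdot)$, which is metric 2.

Conversely, this metric has $\operatorname{Ric}=-a\mathcal S=-\operatorname{Hess}(ar)$, and its Ricci eigenvalues are $0$ and $-\frac{a^2}2(1\pm i)$. It is homogeneous under the translations of $w=(p,q)$ and the maps $(r,w)\mapsto(r+t,e^{-t\mathcal S}w)$.

Along a geodesic, the momenta $\pi_p,\pi_q$ are conserved, and so is the energy
$$\dot r^2+(\pi_p^2+\pi_q^2)\,e^{-ar}\cos(ar+\theta),$$
where $\theta$ depends only on the momenta. If the momenta vanish, the geodesic is an $r$-line. Otherwise the second term takes arbitrarily large positive values as $r\to-\infty$, so $r$ is bounded below along the geodesic. Then $\dot r$, $\dot p$ and $\dot q$ are bounded. Hence the metric is complete. ∎
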